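\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\mX}{\mathbb{X}}
\newcommand{\mS}{\mathbb{S}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\TV}{\mathrm{TV}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\erf}{\mathrm{erf}}
\renewcommand{\phi}{\varphi}
\renewcommand{\epsilon}{\varepsilon}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\title{One-sample expansion and the exact distance between\\ high-dimensional Wishart matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We compare Wishart matrices $\mX\mX^\top$ built from different numbers of samples, where $\mX$ has $n$ rows and i.i.d.\ log-concave entries. After centering and scaling, the laws for $d$ and $d'$ samples are at total variation distance of order $\min(1,\Lambda)$, where $\Lambda=n^{3/2}(d^{-1/2}-d'^{-1/2})$, for all $d<d'\le\infty$. When $d/n\to\infty$ the distance is asymptotic to $\erf(\Lambda/(4\sqrt3))$, whatever the entry distribution. The case $d'=\infty$ is the phase transition at $d\asymp n^3$. The case $d'=d+1$ solves a problem of Bubeck and Ganguly: an extra sample is undetectable if and only if $d$ is much larger than $n$. The proof rests on a Gaussian-type bound for the high-order Fisher information of a Wishart matrix, valid as soon as $d\ge Cn$, and on a path expansion for a single hidden column.
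\end{abstract}

\section{Introduction}

Let $\mu$ be a log-concave probability measure on $\R$ with mean zero and variance one, and let $\mX$ be an $n\times d$ matrix with i.i.d.\ entries of law $\mu$. We study
$$W_d=(\mX\mX^\top-dI)/\sqrt d ,$$
whose law we denote by $\cW_d$. In statistics $W_d$ is the normalized error of a covariance matrix computed from $d$ samples. In network analysis its thresholded entries define a random geometric graph on $n$ vertices with latent dimension $d$. The mean and covariance of $W_d$ do not depend on $d$. As $d\to\infty$ with $n$ fixed, $\cW_d$ converges to the Gaussian law $\cW_\infty$ with that mean and covariance.

Bubeck and Ganguly \cite{BG18} proved that, with the diagonal deleted, $\cW_d$ is close to $\cW_\infty$ once $d$ exceeds $n^3$ by a logarithmic factor. Below $n^3$ the matrix reveals that $d$ is finite, and the next question is how much it reveals about $d$. For Gaussian entries Eldan \cite{Eld15} showed that $d$ cannot be told from $d+1$ when $d/n\to\infty$. Extending this to other entry distributions was posed as an open problem in \cite[Section 6]{BG18}. The difficulty is that for $n\ll d\ll n^3$ the two laws have no explicit density, and both are nearly singular with respect to $\cW_\infty$.

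We solve this problem for all log-concave $\mu$, and more generally we find the distance between any two members of the family $(\cW_d)$. Informally, throughout the range $d\gg n$ the family behaves like a one-dimensional Gaussian shift model, and a single cubic statistic carries all the information about $d$.

\subsection{Main result}

We write $\TV(\nu,\nu')=\sup_A|\nu(A)-\nu'(A)|$ and $\erf(z)=\frac2{\sqrt\pi}\int_0^ze^{-t^2}dt$. For $1\le d<d'\le\infty$ put
$$\Lambda=n^{3/2}\Big(\frac1{\sqrt d}-\frac1{\sqrt{d'}}\Big).$$

\begin{theorem}\label{th:main}
If $n\to\infty$ and $d/n\to\infty$, then uniformly in $\mu$ and in $d'\in(d,\infty]$,
$$\TV(\cW_d,\cW_{d'})=(1+o(1))\,\erf\Big(\frac{\Lambda}{4\sqrt3}\Big).$$
\end{theorem}

The error is relative, so the statement is informative even when the distance is tiny. For instance
$$\TV(\cW_d,\cW_{d+1})\sim\frac1{4\sqrt{3\pi}}\Big(\frac nd\Big)^{3/2}.$$
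Up to constants, no relation between $n$ and $d$ is needed.

\begin{theorem}\label{th:const}
There are universal constants $c,C,n_0>0$ such that for $n\ge n_0$ and all $1\le d<d'\le\infty$,
$$c\min(1,\Lambda)\le\TV(\cW_d,\cW_{d'})\le C\min(1,\Lambda).$$
The upper bound holds for all $n\ge3$.
\end{theorem}

Both theorems also hold with the diagonal deleted, which is the model of \cite{BG18}. Taking $d'=\infty$ recovers the main result of that paper, with the optimal rate $\sqrt{n^3/d}$ and no logarithm. The upper bound passes to any fixed function of the matrix, such as the geometric graph. Eldan's theorem concerns the raw matrices $\mX\mX^\top$, and for these we show in Section \ref{sec:proof} that $d$ and $d+1$ samples give laws at distance at most $C\sqrt{n/d}$.

\subsection{Related work and ideas of proof}

For Gaussian $\mu$ the threshold $d\asymp n^3$ is due to \cite{BDER16,JL15}. R\'acz and Richey \cite{RR19} obtained the error function in Theorem \ref{th:main} for Gaussian $\mu$, $d'=\infty$ and $d\asymp n^3$. Ch\'etelat and Wells \cite{CW19} described the Gaussian Wishart law for $n\ll d\ll n^3$. These works, like \cite{Eld15}, use the explicit density. Stein's method was brought to the problem in \cite{FK22,Mik22}, and recent results treat graphs in the critical window \cite{MW26} and tensors \cite{DK26}; there the reference law has independent entries. We know of no earlier result showing that two non-Gaussian Wishart laws are close for different $d,d'$ throughout the range $d\gg n$. The statistic we use is the signed triangle count of \cite{BDER16}, who used it to recover the dimension of a dense geometric graph when $d\ll n$.

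The induction in \cite{BG18} adds one row at a time. Ours adds one column at a time. Section \ref{sec:induction} states an expansion for this step and derives Theorems \ref{th:main} and \ref{th:const} from it.

A new column $x$ shifts $\mX\mX^\top$ by $xx^\top$, a matrix of norm about $n$, while the entries fluctuate at scale $\sqrt d$. An observer who knew $x$ would notice the shift as soon as $d\ll n^2$. To reach $d\gg n$ we must show that $x$ stays hidden, and this takes two ingredients.

The first, in Section \ref{sec:fisher}, says that a Wishart matrix with $m\ge Cn$ columns smooths test functions as efficiently as Gaussian noise, up to derivatives of order $\log^2m$. It bounds Fisher informations of high order, in the spirit of \cite{LT95}. We start from the familiar link between scores and Stein kernels (see \cite{NPS13,Mik22}), and iterate it using each column only once.

The second, in Section \ref{sec:hidden}, expands correlations with the hidden column along paths, each edge gaining a factor $\sqrt{n/m}$. This is a relative of the high-temperature expansion for spin glasses \cite{ALR87}. Paths have to be followed to logarithmic length, which is why high derivatives are needed.

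Section \ref{sec:proof} combines the two ingredients, and Section \ref{sec:open} lists open problems.

\section{An induction proof via a one-sample expansion}\label{sec:induction}

Constants $c,C$, and those implicit in $\lesssim$ and $O(\cdot)$, are universal and may change from line to line. We assume $n\ge3$. The density $f$ of $\mu$ satisfies (see \cite[Lemmas 5.5, 5.7, Theorem 5.14]{LV07})
\begin{equation}\label{eq:lc}
f\le1,\qquad f(0)\ge\tfrac18,\qquad f\ge\tfrac1{16}\ \text{on }[-\tfrac19,\tfrac19],\qquad \mu(\{|x|>t\})\le e^{1-t}.
\end{equation}
Let $\mS$ be the space of symmetric $n\times n$ matrices. Its coordinates $H_e$ are indexed by the edges $e=ab$, $a\le b$, of the complete graph with loops, and it carries the Euclidean structure of these coordinates. Tensors carry the Euclidean norm $|\cdot|$. For $x\in\R^n$ let $[x]=xx^\top-I$. With $x_1,x_2,\dots$ the columns of $\mX$, put $S_d=\sum_{j\le d}[x_j]$, so that $W_d=S_d/\sqrt d$.

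Let $N=\binom n3$, and define
$$\Delta(H)=\sum_{a<b<c}H_{ab}H_{bc}H_{ca},\qquad \theta_d=\sqrt{N/d},\qquad T_d=\frac{\Delta}{\sqrt N}-\theta_d .$$

\begin{lemma}\label{lem:var}
One has $\Delta(W_d)=N/\sqrt d+\Delta^\circ+\Delta'$, where
$$\Delta^\circ=d^{-3/2}\sum_{a<b<c}\ \sum_{j,k,l\ \mathrm{distinct}}[x_j]_{ab}[x_k]_{bc}[x_l]_{ca},$$
both $\Delta^\circ$ and $\Delta'$ are centered, $\E(\Delta^\circ)^2\le N$, and $\E(\Delta')^2\lesssim n^4/d+n^5/d^2$.
\end{lemma}

\begin{proof}
Expand $\Delta(W_d)$ as a sum over all triples of columns $j,k,l$. The terms of $\Delta^\circ$ are distinct multilinear monomials, hence orthonormal.

A term with exactly two distinct columns is the product of the entries of a $2\times2$ submatrix of $\mX$ and the square of one further entry. It is centered. Terms with different submatrices are orthogonal, since their product contains an entry to the first power. Each submatrix occurs $O(n)$ times, so these terms have total variance $O(d^{-3}\cdot n^2d^2\cdot n^2)$.

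The terms with $j=k=l$ give $d^{-3/2}\sum_j\sum_{a<b<c}\mX_{aj}^2\mX_{bj}^2\mX_{cj}^2$. This has mean $N/\sqrt d$ and variance $O(n^5/d^2)$.
\end{proof}

In particular $T_d(W_d)$ is centered, and its variance is bounded for $d\ge n$. Write $\|\cdot\|_1$ for the total mass of a signed measure, and set
$$\rho=\sqrt{n/d},\qquad \delta=\rho+n^{-1/2},\qquad \epsilon_d=\theta_d-\theta_{d+1}\asymp\rho^3 .$$
The following one-sample expansion is proved in Section \ref{sec:proof}.

\begin{theorem}\label{th:step}
If $d\ge Cn$, then
\begin{equation}\label{eq:step}
\big\|\cW_{d+1}-(1-\epsilon_dT_d)\,\cW_d\big\|_1\lesssim\epsilon_d\,\delta .
\end{equation}
If $n\to\infty$ and $d/n\to\infty$, then $T_d(W_d)$ converges in law to $N(0,1)$, for any sequence of measures $\mu$.
\end{theorem}

For $d\ge Cn$, summing \eqref{eq:step} gives $\TV(\cW_d,\cW_{d'})\lesssim\theta_d-\theta_{d'}\lesssim\Lambda$ for finite $d'$. So for fixed $n$ the sequence $\cW_d$ is Cauchy in total variation. It converges to its weak limit $\cW_\infty$, and the bound extends to $d'=\infty$. For $d<Cn$ one has $\Lambda\ge c$. This proves the upper bound in Theorem \ref{th:const}.

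\begin{proof}[Proof of Theorem \ref{th:main}]
Our estimates will be uniform in $d'$, so we may take $d'<\infty$. Put $\theta=\theta_d-\theta_{d'}$. For $d\le j\le d'$ define functions on $\mS$ by
$$\ell_j=e^{-T_j^2/2},\qquad \pi=\frac{\ell_d}{\ell_d+\ell_{d'}},\qquad r_j=\frac{\pi\,\ell_{d'}}{\ell_j}.$$
Since $\ell_j\ge\min(\ell_d,\ell_{d'})$, we have $0\le r_j\le1$. Also $r_j=e^zr_{j+1}$ with $z=-\epsilon_jT_j-\epsilon_j^2/2$. Therefore
$$|(1+z)r_{j+1}-r_j|\le\tfrac12z^2\max(r_j,r_{j+1})\le\tfrac12z^2 .$$
Together with \eqref{eq:step} this gives
$$\|r_{j+1}\cW_{j+1}-r_j\cW_j\|_1\lesssim\epsilon_j\delta+\epsilon_j^2\lesssim\epsilon_j\delta .$$
We sum over $j$, using $r_d=1-\pi$ and $r_{d'}=\pi$, and rearrange:
\begin{equation}\label{eq:suff}
\big\|\cW_d-\cW_{d'}-(2\pi-1)(\cW_d+\cW_{d'})\big\|_1\lesssim\theta\delta .
\end{equation}
Hence
$$\TV(\cW_d,\cW_{d'})=\frac12\int|2\pi-1|\,d(\cW_d+\cW_{d'})+O(\theta\delta).$$
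The same holds with the diagonal deleted, because $\pi$ does not depend on the diagonal.

In terms of $u=\Delta/\sqrt N$ we have $2\pi-1=\tanh\big(\frac\theta2(u-\frac{\theta_d+\theta_{d'}}2)\big)$, which is $\theta/2$-Lipschitz in $u$. By Theorem \ref{th:step} and the variance bound, the laws of $u$ under $\cW_d$ and $\cW_{d'}$ are within $o(1)$ of $N(\theta_d,1)$ and $N(\theta_{d'},1)$ in the Wasserstein distance $W_1$. For these two Gaussian laws the integral above is exactly their total variation distance. Thus
$$\TV(\cW_d,\cW_{d'})=\erf(\theta/\sqrt8)+\theta\cdot o(1).$$
Since $\theta\sim\Lambda/\sqrt6$, the theorem follows when $\theta$ is bounded. When $\theta\to\infty$, Chebyshev's inequality for $u$ shows that the distance tends to $1$.
\end{proof}

It remains to prove the lower bound in Theorem \ref{th:const}. By Theorem \ref{th:main} it holds for $n\ge n_0$ and $d\ge C_1n$, with suitable constants $n_0,C_1$. Suppose $d<C_1n$. By Lemma \ref{lem:var}, the means of $\Delta$ under $\cW_d$ and $\cW_{d'}$ differ by at least $cn^3/d^{3/2}$, and both variances are $O(n^5/d^2)$. Let $D$ be the difference of the two copies of $\Delta$ in a maximal coupling, and let $t=\P(D\ne0)\le\TV(\cW_d,\cW_{d'})$. Then $(\E D)^2\le t\,\E D^2$, while $(\E D)^2\ge c(n/d)\mathrm{Var}(D)\ge c\,\mathrm{Var}(D)$. So $t\ge c$. This argument does not use the diagonal either.

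\section{A high-order Fisher information bound}\label{sec:fisher}

From now on $\cH$ is any finite-dimensional Euclidean space. A \emph{test function} is a smooth map $\psi:\mS\to\cH$ that is bounded together with all its derivatives. We view $\nabla^k\psi$ as taking values in $\mS^{\otimes k}\otimes\cH$. Let $G$ be a standard Gaussian vector in $\mS$, independent of everything else. By orthogonality of Hermite polynomials, $\chi(H)=\E\psi(H+\eta G)$ satisfies
\begin{equation}\label{eq:gauss}
|\nabla^k\chi|\le\sqrt{k!}\,\eta^{-k}\|\psi\|_\infty .
\end{equation}
This section shows that $S_m$ obeys the same bound with $\eta$ replaced by $c\sqrt m$, after an undetectable perturbation.

\begin{theorem}\label{th:fisher}
Fix a sufficiently large universal constant $C_0$. Let $m\ge Cn$, $\eta=m^{-C_0}$, and $\cN\psi(H)=\E\psi(H+S_m+\eta G)$. Then for every test function $\psi$ and every $k\le\log^2m$,
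\begin{equation}\label{eq:fisher}
|\nabla^k\cN\psi|\le\sqrt{k!}\,(C/\sqrt m)^k\|\psi\|_\infty .
\end{equation}
Moreover $\TV(S_m,S_m+\eta G)\le m^{-10}$.
\end{theorem}

\subsection{Integration by parts in one column}

Let $\beta(t)=100(\frac1{10}-|t|)_+$, a probability density with variance $1/600$, and let $w=\beta/f$. By \eqref{eq:lc} and the concavity of $\log f$, we have $0\le w\le160$, and $w$ has a universal Lipschitz constant.

For $M\in\mS$, let $\tilde M$ be $M$ with its diagonal multiplied by $600$. Define a vector field $v$ on $\R^n$ and a linear map $\Gamma(x):\mS\to\mS$ by
$$v_a(x)=\tfrac12w(x_a)(\tilde Mx)_a,\qquad \Gamma(x)M=vx^\top+xv^\top .$$
Thus $\Gamma(x)M$ is the derivative of $[x]$ along $v$. Here and below $x$ has law $\mu^{\otimes n}$, and $x_a$ denotes its $a$th coordinate. Integrating by parts in each coordinate gives, for a real test function $\chi$,
\begin{equation}\label{eq:ibp}
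\E\langle\Gamma(x)M,\nabla\chi(H+[x])\rangle=\E\big[\langle\lambda(x),M\rangle\,\chi(H+[x])\big],
\end{equation}
where
$$\lambda_{ab}=-\frac{\beta'(x_a)x_b}{2f(x_a)}-\frac{\beta'(x_b)x_a}{2f(x_b)}\quad(a\ne b),\qquad \lambda_{aa}=-300\,\frac{\beta(x_a)+x_a\beta'(x_a)}{f(x_a)} .$$
The coordinates of $\lambda$ are centered, pairwise orthogonal and of bounded variance. Hence $\E\langle\lambda(x),M\rangle^2\lesssim|M|^2$.

Row $a$ of $vx^\top$ is row $a$ of $\frac12\tilde M\,w(x_a)xx^\top$. The matrix $\E[w(x_a)xx^\top]$ is the identity, except for the entry $1/600$ in position $(a,a)$. It follows that $\E\Gamma(x)=\Id$. Put
$$Y(x)=\Id-\Gamma(x),\qquad \bar Y=\frac1m\sum_{j\le m}Y(x_j).$$

\begin{lemma}\label{lem:conc}
If $m\ge Cn$, then $\P(\|\bar Y\|_{\rm op}>1/100)\le e^{-c\sqrt m}$.
\end{lemma}

\begin{proof}
We use two facts about i.i.d.\ isotropic log-concave vectors $y_j\in\R^q$. By \cite[Theorem 4.1]{ALPT10}, if $l\ge C(\epsilon)q$ then $\|l^{-1}\sum_{j\le l}y_jy_j^\top-I\|_{\rm op}\le\epsilon$ with probability at least $1-e^{-c\sqrt q}$. By \cite{Pao06}, $\P(|y_1|\ge C\sqrt q)\le e^{-\sqrt q}$.

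The description of the rows of $vx^\top$ gives
$$\|\bar Y\|_{\rm op}\lesssim\max_a\|\Sigma_a-\E\Sigma_a\|_{\rm op},\qquad \Sigma_a=\frac1m\sum_jw(\mX_{aj})x_jx_j^\top .$$
Fix $a$ and a small constant $\epsilon$, and write $w_j=w(\mX_{aj})$. By Hoeffding's inequality, the averages of $w_j$ and of $w_j\mX_{aj}^2$ are within $\epsilon$ of their means, except with probability $e^{-cm}$. Now condition on row $a$. Let $y_j$ be $x_j$ with coordinate $a$ removed, padded with independent entries to dimension $q=\lfloor\kappa m\rfloor\ge n$, where $\kappa=\kappa(\epsilon)$ is small. Then
$$\sum_jw_j(y_jy_j^\top-I)=\int_0^{160}\sum_{j:\,w_j>t}(y_jy_j^\top-I)\,dt .$$
At most $m+1$ index sets occur here. Each either has at least $m/2$ elements or is the complement of such a set. By the first fact the left side has norm $O(\epsilon m)$, except with probability $e^{-c\sqrt m}$.

The remaining entries of $\Sigma_a$ are coordinates of $m^{-1}\sum_j\xi_jy_j$, where $\xi_j=w_j\mX_{aj}$ and $|\xi_j|\le16$. If $\xi\ne0$, the vector $\sum_j\xi_jy_j/|\xi|$ is isotropic and log-concave. By the second fact these entries have Euclidean norm $O(\sqrt\kappa)$, except with probability $e^{-c\sqrt m}$. A union bound over $a$ concludes the proof.
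\end{proof}

\subsection{Iterating on fresh columns}

We now prove \eqref{eq:fisher}. Let $\|\psi\|_\infty\le1$ and $k\ge1$, and let $\chi$ be as in \eqref{eq:gauss}. After a translation, it suffices to bound $\E\langle Q,\nabla^k\chi(S_m)\rangle$ for a unit tensor $Q\in\mS^{\otimes k}\otimes\cH$.

Let $Y(x)$ act on the first factor $\mS$ of a tensor, and let $\lambda(x)$ act by contracting that factor. For a word $\omega=Z_1\cdots Z_D$ in the letters $Y$ and $\lambda$, let $U_\omega$ be the average of
$$Z_D(x_{j_D})\cdots Z_1(x_{j_1})\,Q$$
over all \emph{distinct} $j_1,\dots,j_D\le m$. Suppose that $l\ge1$ factors $\mS$ remain in $U_\omega$. In each term, write $\Id=\Gamma(x_j)+Y(x_j)$ for an unused column $j$, apply \eqref{eq:ibp}, and average over $j$. This gives
\begin{equation}\label{eq:rec}
\E\langle U_\omega,\nabla^l\chi(S_m)\rangle=\E\langle U_{\omega\lambda},\nabla^{l-1}\chi(S_m)\rangle+\E\langle U_{\omega Y},\nabla^l\chi(S_m)\rangle .
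\end{equation}
Starting from the empty word, we iterate \eqref{eq:rec} until the word contains either $k$ letters $\lambda$ or $R=\lceil\log^4m\rceil$ letters $Y$. In particular $D\le k+R\le m/2$.

Group the terms of $U_\omega$ by their set of columns: $U_\omega=\sum_{|J|=D}U_J$. Since $\lambda$ and $Y$ are centered, $U_J$ has mean zero in each $x_j$ with $j\in J$. So the $U_J$ are orthogonal in $L^2$, and
$$U_{\omega Z}=\frac1{m-D}\sum_{|J|=D+1}\ \sum_{j\in J}Z(x_j)\,U_{J\setminus j}.$$
For $Z=\lambda$, orthogonality in $J$ and Cauchy--Schwarz in $j$ give
\begin{equation}\label{eq:lam}
\|U_{\omega\lambda}\|_2^2\le\frac{C(D+1)}m\,\|U_\omega\|_2^2 .
\end{equation}

For $Z=Y$ we cannot afford the factor $D+1$, and we argue differently. The difference $m\bar YU_\omega-(m-D)U_{\omega Y}$ is a sum of functions of $D$ columns, so it is orthogonal to $U_{\omega Y}$. Hence $\|U_{\omega Y}\|_2\le2\|\bar YU_\omega\|_2$. By Minkowski's inequality and independence, the $L^8$ norms of $\|\bar Y\|_{\rm op}$ and $|U_\omega|$ are at most $m^{C(D+1)}=e^{O(\log^5m)}$. Lemma \ref{lem:conc} and H\"older's inequality now give
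\begin{equation}\label{eq:Y}
\|U_{\omega Y}\|_2\le\tfrac1{50}\|U_\omega\|_2+e^{-c\sqrt m}.
\end{equation}

By induction from \eqref{eq:lam} and \eqref{eq:Y}, a word with $t$ letters $\lambda$ and $r$ letters $Y$ satisfies
$$\|U_\omega\|_2\le20^{-r}\big(C(k+r)/m\big)^{t/2}.$$
The additive error in \eqref{eq:Y} is absorbed because this bound is at least $20^{-R}m^{-k/2}$. Using $(k+r)^{k/2}\le k^{k/2}e^{r/2}$, the words with $k$ letters $\lambda$ contribute at most
$$\sum_{r\ge0}2^{k+r}\,20^{-r}\Big(\frac{C(k+r)}m\Big)^{k/2}\le\Big(\frac{C'k}m\Big)^{k/2}.$$
By \eqref{eq:gauss}, the words with $R$ letters $Y$ contribute at most $2^{k+R}20^{-R}\sqrt{k!}\,\eta^{-k}\le\sqrt{k!}\,m^{-k/2}$. Since $k^k\le e^kk!$, this proves \eqref{eq:fisher}.

\subsection{Removing the Gaussian perturbation}

Let $\zeta\in[0,1]$ be a cutoff function of the $m$ columns with the following properties. It equals $1$ when $\|\bar Y\|_{\rm op}\le1/4$ and $\max|\mX_{aj}|\le m$. It vanishes when $\|\bar Y\|_{\rm op}\ge1/2$ or $\max|\mX_{aj}|\ge2m$. It is $m^C$-Lipschitz, which is possible because $w$ is Lipschitz.

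For a unit vector $M_0\in\mS$, the map $M=\zeta\,(\Id-\bar Y)^{-1}M_0$ is then $m^C$-Lipschitz, and $\frac1m\sum_j\Gamma(x_j)M=\zeta M_0$. Integrate by parts as in \eqref{eq:ibp}, including the terms in which the derivative falls on $M$. For any real test function $\chi$ we obtain
$$|\E\,\zeta\langle M_0,\nabla\chi(S_m)\rangle|\le m^C\|\chi\|_\infty .$$
Applying this to translates of $\chi$ and integrating along a segment gives
$$\TV(S_m,S_m+H)\le m^C|H|+\P(\zeta\ne1).$$
By Lemma \ref{lem:conc} and \eqref{eq:lc}, $\P(\zeta\neq1)\le e^{-c\sqrt m}$. Taking $H=\eta G$ with $C_0$ large completes the proof of Theorem \ref{th:fisher}.

\section{Hidden column estimates}\label{sec:hidden}

Throughout this section $m\ge Cn$, $|s|\le1$ and $H\in\mS$. For $1\le j\le8$ let $g_j(t)=t^j-\int y^j\,d\mu(y)$.

\begin{lemma}\label{lem:path}
Let $F=\cN\psi$ with $\|\psi\|_\infty\le1$. For $1\le p\le8$ and $j_1,\dots,j_p\le8$,
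$$\sum_{a_1,\dots,a_p\ \mathrm{distinct}}\Big|\E\big[g_{j_1}(x_{a_1})\cdots g_{j_p}(x_{a_p})\,F(H+s[x])\big]\Big|^2\lesssim m^{-p/2}.$$
\end{lemma}

\begin{proof}
For $g=g_j$ let $\tau_g(t)=f(t)^{-1}\int_t^\infty g\,d\mu$, so that $\int gh\,d\mu=\int\tau_gh'\,d\mu$ for smooth $h$ whose derivative has polynomial growth. The hazard rate of $\mu$ is nondecreasing, so it is at least $1/8$ for $t\ge0$. Thus $\mu((t,\infty))/f(t)\le8$, and the overshoot above $t$ is dominated by an exponential variable of mean $8$. A symmetric argument applies for $t\le0$. Hence $|\tau_g(t)|\lesssim(1+|t|)^8$.

\medskip\noindent\emph{The expansion.} We rewrite each expectation as a sum of terms of the form
$$\E\big[\Pi(x)\,\partial_{e_1}\cdots\partial_{e_k}F(H+s[x])\big],$$
where $\Pi$ is a product of one weight for each \emph{visited} vertex. Initially $k=0$. The visited vertices are then $a_1,\dots,a_p$, which we call \emph{marked}. They have weights $g_{j_i}$, and all of them are \emph{open}.

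In one step we take the earliest open vertex $b$, with weight $g$, and integrate by parts in $x_b$. Its weight becomes $\tau_g$ and it is closed. The derivative produces a sum over $b'\in\{1,\dots,n\}$ of terms with a new edge $bb'$ and a new factor $sx_{b'}$, doubled if $b'=b$. If $b'$ was not visited, it becomes visited and open, with weight $g_1(x_{b'})=x_{b'}$; we call such a step \emph{creating}. Otherwise the factor is included in the weight of $b'$, and $b'$ is closed. We stop when no vertex is open, or after $K=\lfloor\log^2m\rfloor$ steps.

A creating step preserves the number of open vertices, and any other step decreases it. So at most $p$ steps are not creating, and all degrees in the resulting multigraph are at most $2p+2$. The \emph{shape} of a term records, for each step, either that it is creating or which earlier vertex it hits. There are at most $C^k$ shapes with $k$ steps. When the process stops, every marked vertex lies on an edge, since the marked vertices are treated first.

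\medskip\noindent\emph{One shape.} Fix a shape with $k$ edges and $v$ unmarked vertices. Its contribution is a sum over the labels $\mathbf b$ of the unmarked vertices. Each weight has a bounded second moment, so $\E\Pi^2\le C^k$. By Cauchy--Schwarz,
$$\sum_{\mathbf a}\Big|\sum_{\mathbf b}\E[\Pi\,\partial_{e_1}\cdots\partial_{e_k}F]\Big|^2\le C^kn^v\,\E\sum_{\mathbf a,\mathbf b}|\partial_{e_1}\cdots\partial_{e_k}F|^2 .$$
A given multiset of edges arises from at most $(2k)^p(2p+2)^k\le C^k$ labelings $(\mathbf a,\mathbf b)$: choose the marked vertices, and then each further vertex among the neighbors of an earlier one. On the other hand, edge multiplicities are bounded, so this multiset indexes at least $k!/C^k$ equal entries of $\nabla^kF$. By \eqref{eq:fisher},
$$\sum_{\mathbf a,\mathbf b}|\partial_{e_1}\cdots\partial_{e_k}F|^2\le\frac{C^k}{k!}|\nabla^kF|^2\le(C'/m)^k .$$
So all the shapes with given $k$ and $v$ contribute at most $C^kn^{v/2}m^{-k/2}$ to the $\ell^2$ norm in $\mathbf a$.

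\medskip\noindent\emph{Summation.} If no vertex is open at the end, then marked vertices have degree at least $1$ and the others have degree at least $2$. Thus $2k\ge2v+p$, and so $p/2\le k-v\le p$. These shapes contribute $O\big(m^{-p/4}\sum_{v\ge0}(C\sqrt{n/m})^v\big)=O(m^{-p/4})$. The remaining shapes have $K$ edges and contribute at most $(C\sqrt{n/m})^K\le2^{-K}\le m^{-2}$.
\end{proof}

We use the lemma through the following two bounds on Taylor remainders. Let $[x]^\circ$ be the vector of off-diagonal entries of $[x]$.

\begin{lemma}\label{lem:rem}
If $F=\cN^2\psi$ with $\|\psi\|_\infty\le1$, then
\begin{align}
\big|\E\langle[x]^{\otimes4},\nabla^4F(H+s[x])\rangle\big|&\lesssim n^2/m^2,\label{eq:rem4}\\
\big|\E\,[x]^\circ\otimes\langle[x]^{\otimes2},\nabla^2F(H+s[x])\rangle\big|&\lesssim\sqrt n/m .\label{eq:rem2}
\end{align}
\end{lemma}

\begin{proof}
Let $Q(x)$ be a tensor-valued polynomial of degree at most $8$. Expand it in the basis $h_\alpha=\prod_{a\in V}g_{j_a}(x_a)$, where $\alpha=(V,(j_a)_{a\in V})$. Let $|Q|_p$ be the $\ell^2$ norm of the coefficients with $|V|=p$. For $k\le4$ we have $\nabla^kF=\cN(\nabla^k\cN\psi)$, and $|\nabla^k\cN\psi|\lesssim m^{-k/2}$ by \eqref{eq:fisher}. So Lemma \ref{lem:path} gives
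\begin{equation}\label{eq:levels}
|\E\langle Q(x),\nabla^kF(H+s[x])\rangle|\lesssim m^{-k/2}\sum_{p=0}^8|Q|_p\,m^{-p/4}.
\end{equation}

Consider a product $[x]_{e_1}\cdots[x]_{e_q}$ with $q\le4$, and its list of $2q$ indices. Its coefficients are bounded. The coefficient of $h_\alpha$ vanishes unless $V$ is contained in the list and contains every index that occurs only once. If it does not vanish, the list therefore has at most $q+p/2$ distinct indices.

For \eqref{eq:rem4}, take $Q=[x]^{\otimes4}\otimes y$ with $y$ a unit vector of $\cH$. Then $|Q|_p^2\lesssim n^{4+p/2}$, and \eqref{eq:levels} gives the claim.

For \eqref{eq:rem2}, take $Q=[x]^{\otimes2}\otimes\sum_eM_e[x]_e$, where $e$ ranges over edges that are not loops, $M_e\in\cH$, and $\sum_e|M_e|^2=1$. Consider the coefficient of $h_\alpha$ in the coordinate $(e_1,e_2)$ of $Q$. Only edges $e$ with both indices in $e_1\cup e_2\cup V$ contribute to it, and there are boundedly many of these. Conversely, a given $e$ uses two of the at most $3+p/2$ distinct indices, so it contributes to $O(n^{1+p/2})$ triples $(e_1,e_2,\alpha)$. Hence $|Q|_p^2\lesssim n^{1+p/2}$, and \eqref{eq:levels} concludes.
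\end{proof}

\section{Proof of Theorem \ref{th:step}}\label{sec:proof}

Let $m=\lfloor d/20\rfloor$ and $\eta_1=\sqrt{10}\,\eta$. Then $S_{d-3}+\eta_1G$ contains ten independent copies of $S_m+\eta G$ as summands.

All operators below commute with translations. For such an operator we write $B=O(\gamma)$ if, for some $r$, one has $\|B\cN^r\psi\|_\infty\lesssim\gamma\|\psi\|_\infty$ for all test functions $\psi$ with values in any $\cH$. Under composition the bounds multiply and the exponents $r$ add. We never need $r>10$, so the bounds apply to every function of the form $H\mapsto\E\psi(H+S_j+\eta_1G)$ with $j\ge d-3$.

By \eqref{eq:fisher}, a differential operator of order $k\le4$ whose constant coefficient tensor has norm $\gamma$ is $O(\gamma d^{-k/2})$. In particular
$$L=\sum_e\E[x]_e^2\,\partial_e^2=O(\rho^2),\qquad \cT=\sum_{a<b<c}\partial_{ab}\partial_{bc}\partial_{ca}=O(\rho^3).$$

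Let $A_sF(H)=\E F(H+s[x])$ for $0\le s\le1$, and let $A_s'$ be its derivative in $s$. The entries of $[x]$ are centered and orthogonal. The third moment $\E[x]_{e_1}[x]_{e_2}[x]_{e_3}$ equals $1$ if the edges form a triangle. Otherwise it vanishes unless they involve at most two indices, which leaves $O(n^2)$ bounded terms. Taylor's formula and \eqref{eq:rem4} give
\begin{equation}\label{eq:taylor}
A_s'=sL+3s^2\cT+O(\rho^3\delta),\qquad A_s=\Id+O(\rho^2).
\end{equation}

\subsection{Adding a column}

With $x$ independent of $S_d$, consider the path
$$W(s)=\frac{S_d+s[x]+\eta_1G}{\sqrt{d+s^2}},\qquad 0\le s\le1 .$$
For a real test function $\psi$, let $\Psi_s(H)=\E\psi\big((H+S_{d-1}+\eta_1G)/\sqrt{d+s^2}\big)$. We have
$$\sqrt{d+s^2}\;W'(s)=\frac d{d+s^2}[x]-\frac s{d+s^2}(S_d+\eta_1G).$$
The $d$ columns in $S_d$ contribute equally to the derivative of $\E\psi(W(s))$, and the term in $G$ is handled by Gaussian integration by parts. We get $\frac{d}{ds}\E\psi(W(s))=B_s\Psi_s(0)$, where
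$$B_s=\frac d{d+s^2}\big(A_1A_s'-sA_1'A_s\big)-\frac{s\eta_1^2}{d+s^2}A_1A_s\sum_e\partial_e^2 .$$
When we substitute \eqref{eq:taylor}, the terms in $L$ cancel, and
\begin{equation}\label{eq:B}
B_s=3s(s-1)\cT+O(\rho^3\delta)=3s(s-1)A_1A_s\cT+O(\rho^3\delta).
\end{equation}

Fix a real test function $\phi$ with $|\phi|\le1$, and let $\Phi_s$ be the corresponding function $\Psi_s$. Then
$$A_1A_s\cT\Phi_s(0)=(d+s^2)^{-3/2}\,\E\cT\phi(W(s)),$$
so $\E\cT\phi(W(s))=O(d^{3/2}\rho^3)$. For $\psi=\cT\phi$ we have $\Psi_s=(d+s^2)^{3/2}\cT\Phi_s$. Since $B_s\cT=O(\rho^6)$, the derivative of $\E\cT\phi(W(s))$ is $O(d^{3/2}\rho^6)$. Finally we apply \eqref{eq:B} with $\psi=\phi$ and use $\int_0^13s(s-1)\,ds=-\frac12$:
\begin{equation}\label{eq:I}
\E\phi(W(1))-\E\phi(W(0))=-\frac{\E\cT\phi(W(0))}{2d^{3/2}}+O(\rho^3\delta).
\end{equation}

\subsection{From the operator $\cT$ to the triangle count}

Let $PF(H)=\E\,[x]^\circ\otimes F(H+[x])$, with components $P_e$, and let $\nabla^\circ$ be the off-diagonal part of the gradient. Taylor's formula and \eqref{eq:rem2} give $P=\nabla^\circ+O(\rho/\sqrt d)$. Since $\nabla^\circ=O(1/\sqrt d)$, the threefold compositions of $P$ and of $\nabla^\circ$ differ by $O(\rho\,d^{-3/2})$. Contracting with the indicator tensor of the triangles, which has norm $\sqrt N$, we obtain
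$$\sum_{a<b<c}P_{ab}P_{bc}P_{ca}=\cT+O(\rho^4)=A_1^3\cT+O(\rho^4).$$
Let $\Phi(H)=\E\phi((H+S_{d-3}+\eta_1G)/\sqrt d)$. By the symmetry of the columns,
$$\E[\Delta^\circ\phi(W(0))]=\frac{d(d-1)(d-2)}{d^{3/2}}\sum_{a<b<c}P_{ab}P_{bc}P_{ca}\Phi(0)=\E\cT\phi(W(0))+O(n^{3/2}\rho).$$
Lemma \ref{lem:var} gives $\|\Delta'\|_2\lesssim n^{3/2}\rho$. Also $\|T_d(W(0))-T_d(W_d)\|_2\le m^{-10}$ if $C_0$ is large. Therefore
\begin{equation}\label{eq:II}
\E\big[(T_d\,\phi)(W(0))\big]=N^{-1/2}\,\E\cT\phi(W(0))+O(\rho).
\end{equation}

By Theorem \ref{th:fisher}, $W(0)$ and $W(1)$ are within $10m^{-10}$ of $W_d$ and $W_{d+1}$ in total variation. By Cauchy--Schwarz, replacing $W(0)$ with $W_d$ on the left side of \eqref{eq:II} costs $O(m^{-5})$. Since $\epsilon_d=\frac12\sqrt N\,d^{-3/2}(1+O(1/d))$, equations \eqref{eq:I} and \eqref{eq:II} yield
$$\E\phi(W_{d+1})-\E\phi(W_d)=-\epsilon_d\,\E[(T_d\,\phi)(W_d)]+O(\rho^3\delta).$$
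Taking the supremum over $\phi$ proves \eqref{eq:step}.

\subsection{Asymptotic normality}

By a cutoff argument, \eqref{eq:II} applies to $\phi=e^{itT_d}$. Put $q_{ab}=\partial_{ab}\Delta=\sum_{c\ne a,b}H_{ac}H_{cb}$. Direct differentiation gives
$$\frac{\cT\phi}{\sqrt N}=\phi\,\Big(it-t^2\,\frac{3(n-2)\Delta}{N^{3/2}}-\frac{it^3}{N^2}\sum_{a<b<c}q_{ab}q_{bc}q_{ca}\Big).$$
We bound the last two terms at $H=W_d$; the perturbation $\eta_1G$ changes these bounds negligibly. Lemma \ref{lem:var} gives $\E|\Delta|\lesssim N/\sqrt d+\sqrt N$, so the middle term tends to $0$ in $L^1$.

Given rows $a$ and $b$ of $\mX$, the summands of $q_{ab}$ are independent with mean $(W_d)_{ab}/\sqrt d$. So $\E q_{ab}^2\lesssim n+n^2/d\lesssim n$. Minkowski's inequality gives $\E q_{ab}^4\lesssim n^4$, and hence $\E|q_{ab}|^3\lesssim n^{5/2}$. The last term is therefore $O(|t|^3n^{-1/2})$ in $L^1$.

The characteristic function $\kappa(t)$ of $T_d(W(0))$ thus satisfies $\kappa'(t)=-t\kappa(t)+o(1)$, locally uniformly in $t$. It follows that $\kappa(t)\to e^{-t^2/2}$, and the proof of Theorem \ref{th:step} is complete. \qed

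\medskip
We can now also justify the claim about raw matrices made in the introduction. Adding a column changes $\mX\mX^\top$ by $[x]+I$. Translation by $I$ is $\Id+O(\rho)$, because $|I|=\sqrt n$, and $A_1=\Id+O(\rho^2)$. So for $d\ge Cn$ the two laws are at distance $O(\rho+m^{-10})=O(\sqrt{n/d})$. For smaller $d$ this bound is trivial.

\section{Open problems}\label{sec:open}

When $d/n$ tends to a finite limit $\alpha$, Theorem \ref{th:const} determines $\TV(\cW_d,\cW_{d+1})$ only up to constants. Cycles of every length should then contribute alongside triangles. We expect a limit that does not depend on $\mu$ when $\alpha$ is large, but we have not proved this.

\medskip
Log-concavity enters through the bounds \eqref{eq:lc}, the regularity of $w$, the concentration in Lemma \ref{lem:conc}, and the kernels $\tau_g$. It would be interesting to know the weakest assumptions on $\mu$ under which Theorem \ref{th:main} holds in the whole range $d\gg n$.

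\medskip
Finally, thresholding the matrix loses information, and for geometric graphs our results give only upper bounds on the distance. Is the signed triangle count of the graph asymptotically sufficient for $d$, in the sense of \eqref{eq:suff}, throughout the range $d\gg n$?

\begin{thebibliography}{99}
\bibitem{ALPT10} R.~Adamczak, A.~Litvak, A.~Pajor and N.~Tomczak-Jaegermann. Quantitative estimates of the convergence of the empirical covariance matrix in log-concave ensembles. \emph{J. Amer. Math. Soc.} 23, 2010.
\bibitem{ALR87} M.~Aizenman, J.~Lebowitz and D.~Ruelle. Some rigorous results on the Sherrington--Kirkpatrick spin glass model. \emph{Comm. Math. Phys.} 112, 1987.
\bibitem{BDER16} S.~Bubeck, J.~Ding, R.~Eldan and M.~R\'acz. Testing for high-dimensional geometry in random graphs. \emph{Random Structures Algorithms} 49, 2016.
\bibitem{BG18} S.~Bubeck and S.~Ganguly. Entropic CLT and phase transition in high-dimensional Wishart matrices. \emph{Int. Math. Res. Not.}, 2018.
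\bibitem{CW19} D.~Ch\'etelat and M.~Wells. The middle-scale asymptotics of Wishart matrices. \emph{Ann. Statist.} 47, 2019.
\bibitem{DK26} D.~De and D.~Kunisky. Statistical-to-computational gaps in central limit theorems for high-dimensional tensors. arXiv:2611.15803.
\bibitem{Eld15} R.~Eldan. An efficiency upper bound for inverse covariance estimation. \emph{Israel J. Math.} 207, 2015.
\bibitem{FK22} X.~Fang and Y.~Koike. New error bounds in multivariate normal approximations via exchangeable pairs with applications to Wishart matrices and fourth moment theorems. arXiv:2004.02101.
\bibitem{JL15} T.~Jiang and D.~Li. Approximation of rectangular beta-Laguerre ensembles and large deviations. \emph{J. Theoret. Probab.} 28, 2015.
\bibitem{LT95} P.-L.~Lions and G.~Toscani. A strengthened central limit theorem for smooth densities. \emph{J. Funct. Anal.} 129, 1995.
\bibitem{LV07} L.~Lov\'asz and S.~Vempala. The geometry of logconcave functions and sampling algorithms. \emph{Random Structures Algorithms} 30, 2007.
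\bibitem{MW26} C.~Mao and T.~L.~H.~Wee. Optimal detection of geometry in random graphs and kernel matrices at critical thresholds. arXiv:2610.15272.
\bibitem{Mik22} D.~Mikulincer. A CLT in Stein's distance for generalized Wishart matrices and higher order tensors. arXiv:2002.10846.
\bibitem{NPS13} I.~Nourdin, G.~Peccati and Y.~Swan. Integration by parts and representation of information functionals. arXiv:1312.5276.
\bibitem{Pao06} G.~Paouris. Concentration of mass on convex bodies. \emph{Geom. Funct. Anal.} 16, 2006.
\bibitem{RR19} M.~R\'acz and J.~Richey. A smooth transition from Wishart to GOE. \emph{J. Theoret. Probab.} 32, 2019.
\end{thebibliography}

\end{document}
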